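\documentclass{article}
\usepackage[body={5.5in,9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\MFD}{\mathbf{M}^{\rm FD}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

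\title{Sharp stencil size thresholds for the spectral stability of RBF-FD differentiation matrices on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how large the stencils of the radial basis function finite difference (RBF-FD) method must be for its differentiation matrices on the sphere to be spectrally stable. For $N$ nodes, stencils of $n$ nearest neighbors and restricted surface spline kernels, the threshold is $n\sim(\log N)^2$ in two settings: diffusion or transport on random nodes, and transport on the class of quasi-uniform node sets.

Above the threshold, the RBF-FD matrix inherits the stability of the global collocation matrix. This follows from a perturbation estimate that holds on arbitrary node sets. Below the threshold, there are eigenvalues whose real parts grow like a power of $N$. The instability results also cover the tangent plane method with polyharmonic splines and polynomials of any degree. In particular, no fixed stencil size, however large, makes these methods stable on random nodes, or for transport on all quasi-uniform nodes. The main tool is an exponential lower bound for the influence of a distant node on a kernel interpolant.
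\end{abstract}

{\small \noindent\textbf{Keywords}: RBF-FD, Hurwitz stability, stencil size, polyharmonic splines, random nodes, hyperviscosity}

\medskip

{\small \noindent\textbf{MSC Codes}: 65D12, 65D25, 65M06, 65M12, 65M20}

\section{Introduction}
The radial basis function finite difference (RBF-FD) method replaces a differential operator $\opL$ by a sparse differentiation matrix (DM). Each row is computed by kernel interpolation on a stencil of $n$ out of $N$ scattered nodes. Since no mesh is involved, the method has become a standard tool for partial differential equations on the sphere and other surfaces \cite{FF,GFF,WJS}. For an evolution equation $u_t=\opL u$ it is usable only if the DM has no eigenvalues with large positive real part. Such eigenvalues make the semi-discrete solution blow up, and reducing the time step does not help.

Computations show two situations in which this goes wrong. For transport, RBF-FD has growing modes even on well distributed nodes, and these are routinely damped by hyperviscosity \cite{FL,SF}. On randomly sampled point clouds the Laplacian is troublesome as well: Li, Di and Jiang \cite{LDJ} report instability when stencils are too small, and they modify the weights and tune the stencil size to avoid it. It has not been known whether these failures disappear once the stencils exceed some fixed size.

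The available theory concerns other methods. For global collocation on the sphere, the location of the spectrum was studied by Platte and Driscoll \cite{PD}, by Erb et al.\ \cite{EHNRW}, and by Hangelbroek, Rieger and Wright \cite{HRW}, who more recently proved convergence of the eigenvalues \cite{HRW2}. Oversampled variants of RBF-FD are analyzed in \cite{Dav,TLH}. The work closest to ours is \cite{HRW}. It shows that, on quasi-uniform nodes, a DM built from the local Lagrange functions of \cite{FHNWW} with $n\sim(\log N)^2$ has spectrum close to that of the global DM. For RBF-FD itself it gives numerical evidence and poses the corresponding estimate as an open problem. We know of no earlier lower bound on the stencil size required for stability.

\subsection{Differentiation matrices}
Let $X=\{x_1,\dots,x_N\}\subset\Sph^2$ and $u\in\R^N$. Write $s$ for the kernel interpolant of $u$ on $X$, and $s_j$ for its interpolant on the stencil $\Upsilon_j\subset X$ of $x_j$. The global DM and the RBF-FD DM are given by
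\[
(\MM_Xu)_j=\opL s(x_j),\qquad (\MFD_Xu)_j=\opL s_j(x_j).
\]
We consider $\opL=\Delta$, the Laplace-Beltrami operator, and $\opL=\partial_\varphi$, the derivative with respect to longitude, which generates transport by solid body rotation. The order of $\opL$ is denoted by $k\in\{1,2\}$. Stability is measured by the spectral abscissa $\alpha(\MM)=\max\{\Re\lambda\mid\lambda\in\sigma(\MM)\}$.

Two choices of interpolant are treated; both are defined in section \ref{S:Prelim}. The \emph{surface spline scheme} is the RBF-FD method of \cite{HRW}. The \emph{tangent plane scheme} \cite{GFF,WJS} uses planar polyharmonic splines and polynomials. For the surface spline scheme, $\alpha(\MM_X)=0$ on every node set on which $\MM_X$ is defined, so any instability of $\MFD_X$ is caused by localization. This raises two problems:
\begin{itemize}
\item to find stencil sizes for which $\MFD_X$ is as stable as $\MM_X$;
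\item to decide whether stencils that large are really needed.
\end{itemize}

\subsection{Objectives and Outline}
We solve both problems, up to constant factors, in the two situations described above. For the surface spline scheme with nearest neighbor stencils, there are positive constants $c$, $C$ and $n_0$ for which the following holds.
\begin{description}
\item[Random nodes.] Let the nodes be independent and uniformly distributed, and let $\opL$ be either operator. Then with probability $1-\mathcal O(1/N)$,
\begin{align*}
\alpha(\MFD_X)&\le 1/N&&\text{if } n\ge C(\log N)^2,\\
\alpha(\MFD_X)&\ge N^{k/2+c}&&\text{if } n_0\le n\le c(\log N)^2.
\end{align*}
In the first case $\alpha(\MFD_X)=0$ when $\opL=\Delta$.
\item[Quasi-uniform nodes.] Let $\opL=\partial_\varphi$ and $n\ge n_0$. All node sets with mesh ratio below a fixed constant satisfy the first of the inequalities
\[
\alpha(\MFD_X)\le N^{C}e^{-c\sqrt n},\qquad\qquad \alpha(\MFD_X)\ge N^{1/2}e^{-C\sqrt n},
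\]
and at every sufficiently fine resolution some of them satisfy the second.
\end{description}
Thus the rule $n\propto(\log N)^2$, which is used in the experiments of \cite{HRW}, has the right order in both settings. The two lower bounds also hold for the tangent plane scheme, with any polynomial degree and any polyharmonic spline of exponent greater than $k+1$.

The instabilities come from the fact that a stencil changes abruptly as the nodes move: one distant node is exchanged for another. The effect on the weights is exponentially small in $\sqrt n$, and the main difficulty is to show that it is not smaller still.

Section \ref{S:Prelim} fixes notation and reduces both schemes to planar interpolation. Section \ref{S:stable} proves the upper bounds, and in doing so answers the question of \cite{HRW}. Section \ref{S:influence} proves the lower bound for the influence of a distant node. Section \ref{S:transport} applies it to transport on quasi-uniform nodes by way of the trace of the DM. Section \ref{S:random} applies it to random nodes, where the unstable mode sits on a pair of close nodes that have different stencils.

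\section{Preliminaries}\label{S:Prelim}
We write $\Pi_{m-1}$ for the $m^2$-dimensional space of spherical harmonics of degree less than $m$, and $\Pol_\ell$ for the planar polynomials of degree at most $\ell$. The plane is identified with $\C$, and $B(z,r)$ is an open disc. The constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on the kernel and the polynomial space.

\paragraph{Point sets}
The fill distance of $X$ is $h=\max_{x\in\Sph^2}\dist(x,X)$, the separation radius $q$ is half the least distance between nodes, and the mesh ratio is $h/q$. Unless stated otherwise, $\Upsilon_j$ consists of the $n$ nodes nearest to $x_j$, including $x_j$, with ties broken arbitrarily. \emph{Random nodes} are $N$ independent, uniformly distributed points.

\paragraph{Charts}
Given $x\in\Sph^2$, identify the tangent plane at $x$ isometrically with $\C$, so that the imaginary axis points east (arbitrarily at the poles). The \emph{stereographic} and \emph{orthogonal} charts at $x$ of scale $\eta$ are
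\[
\Psi(z)=\frac{\eta z+(1-\eta^2|z|^2/4)\,x}{\omega(z)}
\quad\text{and}\quad
\Psi(z)=\eta z+\sqrt{1-\eta^2|z|^2}\;x,
\]
where $\omega(z)=1+\eta^2|z|^2/4$. Both map discs about $0$ to caps about $x$. On $B(0,r)$, for small $\eta r$, the spherical metric is $\eta^2(1+\mathcal O(\eta^2r^2))$ times the Euclidean one. The transition map between charts at two points within $\eta r$ of each other differs there from a Euclidean motion by $\mathcal O(\eta^2r^3)$. Moreover,
\[
\eta^k\opL f(x)=v(x)\,L(f\circ\Psi)(0).
\]
Here $L$ is the planar Laplacian and $v=1$ if $\opL=\Delta$, while $L=\partial/\partial(\Im z)$ and $v(x)$ is the cosine of the latitude if $\opL=\partial_\varphi$.

\paragraph{Planar interpolation}
Fix $\beta>k+1$ and let
\[
\phi(z)=(-1)^{\lceil\beta/2\rceil}|z|^\beta\quad(\beta\notin2\Z),\qquad
\phi(z)=(-1)^{\beta/2+1}|z|^\beta\log|z|\quad(\beta\in2\Z).
\]
Fix $0<\gamma<\min(1,\beta-k-1)$, so that $\phi\in C^{k+1,\gamma}_{\rm loc}$. Let $\Q\supset\Pol_{\lfloor\beta/2\rfloor}$ be a finite dimensional space of real polynomials that is invariant under Euclidean motions and dilations. The modulus of the Vandermonde determinant of $\dim\Q$ points, in a fixed basis of $\Q$, is invariant under Euclidean motions.

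All measures below are finitely supported and signed. If $\mu$ annihilates $\Q$, then by \cite[Corollary 8.13, Theorems 8.16 and 8.17]{Wend},
\[
\|\mu\|^2:=\mu(\phi*\mu)=c\int_{\R^2}|\widehat\mu(\xi)|^2|\xi|^{-\beta-2}\,\dif\xi .
\]
Let $\|\cdot\|_*$ be the norm of the Sobolev space $H^{\lceil\beta\rceil+2}(\R^2)$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{dual}
|\mu(\psi)|\le C\|\mu\|\,\|\psi\|_* .
\end{equation}
For a finite $\Q$-unisolvent set $Y$, the interpolant of $f$ is $I_Yf=\phi*\mu+P$, where $P\in\Q$ and $\mu$ is a measure on $Y$ that annihilates $\Q$. Its Lagrange functions are denoted by $\chi^Y_z$. If $f=\psi$ on $Y$, then $\|\mu\|^2=\mu(\psi)$, and so
\begin{equation}\label{energy}
\|\mu\|\le C\|\psi\|_* .
\end{equation}

\paragraph{The two schemes}
In the \emph{tangent plane scheme}, $\Q=\Pol_\ell$ for some $\ell\ge\lfloor\beta/2\rfloor$, and $s_j$ is the planar interpolant in the orthogonal chart at $x_j$. It does not depend on $\eta$.

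In the \emph{surface spline scheme}, $m\ge3$ is an integer and
\[
\Phi(x,y)=(-1)^m(1-x\cdot y)^{m-1}\log(1-x\cdot y).
\]
Interpolants have the form $s=\sum_ja_j\Phi(\cdot,x_j)+P$, where $P\in\Pi_{m-1}$ and $\sum_j a_j\delta_{x_j}$ annihilates $\Pi_{m-1}$. For $\ell\ge m$, the coefficients of $\Phi$ in its spherical harmonic expansion are positive and satisfy $c_\ell\sim\ell^{-2m}$ \cite[Lemma 3.4]{Hang}. With this scheme we associate the stereographic charts, the exponent $\beta=2m-2$, and the space $\Q$ of real polynomials in the span of $z^a\bar z^b$, $0\le a,b<m$. The reason is the following instance of the classical conformal covariance of polyharmonic kernels.

\begin{lemma}\label{conformal}
In a stereographic chart at $x$, put $\tilde u=\omega^{m-1}u\circ\Psi$. The map $u\mapsto\tilde u$ takes $\Pi_{m-1}$ onto $\Q$. For $s$ as above, $\tilde s=\phi*\mu+P'$, where $P'\in\Q$ and $\mu$ is a measure on the points $z_j=\Psi^{-1}(x_j)$. If $-x$ is not a node, then $\mu$ annihilates $\Q$.
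\end{lemma}
\begin{proof}
After multiplication by $\omega$, the affine functions on $\R^3$ pull back to the span of $1,z,\bar z,z\bar z$. Taking products of $m-1$ of them proves the first claim. The function $\pi_j=\omega\,(1-\Psi\cdot x_j)$ equals $\eta^2|z-z_j|^2/(2\omega(z_j))$, or $2$ if $x_j=-x$. The moment conditions give $\sum_j a_j\pi_j^{m-1}=0$. Hence the terms containing $\log\omega$ cancel, and $\tilde s=(-1)^m\sum_j a_j\pi_j^{m-1}\log\pi_j+\tilde P$. This has the stated form, with mass $2(\eta^2/2)^{m-1}\omega(z_j)^{1-m}a_j$ at $z_j$. The last claim follows from this formula and the first claim.
\end{proof}

For the tangent plane scheme put $\tilde u=u\circ\Psi$. In both schemes, if $Y$ is the stencil of the node $x$ in the chart at $x$, then
\begin{equation}\label{row}
\eta^k(\MFD_Xu)(x)=v(x)\,L[I_Y\tilde u](0)+\kappa\eta^2u(x),
\end{equation}
where $\kappa=1-m$ for the surface spline scheme with $\opL=\Delta$, and $\kappa=0$ otherwise.

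\paragraph{Polynomial bounds}
Let $\Gamma\ge2$. A set $Y\subset B(0,\Gamma)$ is \emph{$\Gamma$-regular} if its points are at least $1/\Gamma$ apart and some $\dim\Q$ of them have Vandermonde determinant of modulus at least $1/\Gamma$. A \emph{twin} of $z\in Y$ is a point $z'$ with $0<|z'-z|\le1/(4\Gamma)$.

\begin{lemma}\label{crude}
Let $Y'$ consist of a $\Gamma$-regular set $Y$ and at most one twin of each of its points. If $|f|\le1$ on $Y$ and $|f(z')-f(z)|\le|z'-z|$ for every twin, then
\[
\|I_{Y'}f\|_{C^{k,\gamma}(B(0,2\Gamma))}\le\Gamma^C .
\]
Moreover, moving the points of $Y$ by at most $\epsilon\le\Gamma^{-C}$ changes the weights $L\chi_z^Y(0)$ by at most $\Gamma^C\epsilon$.
\end{lemma}
\begin{proof}
For $z\in Y$ take a bump function $\theta_z$ that equals $1$ on $B(z,1/(4\Gamma))$ and vanishes outside $B(z,1/(2\Gamma))$. Summing affine multiples of the $\theta_z$, we extend $f$ to a function $\psi$ with $\|\psi\|_*\le\Gamma^C$. Write $I_{Y'}f=\phi*\mu+P$. By \eqref{energy}, $\|\mu\|\le\Gamma^C$. Expand $\mu$ in the measures $\delta_z$ and $(\delta_{z'}-\delta_z)/|z'-z|$. Applying \eqref{dual} to affine multiples of $\theta_z$ bounds all coefficients by $\Gamma^C$. Since $\phi\in C^{k+1,\gamma}_{\rm loc}$, the term $\phi*\mu$ obeys the required bound, and then so does $P$ by Cramer's rule.

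The same argument bounds the inverse of the augmented collocation matrix of $Y$ by $\Gamma^C$; inhomogeneous moment conditions are first satisfied on the $\dim\Q$ distinguished points. The weights solve a system with this matrix, and all entries of the system are locally Lipschitz functions of the points, with constant at most $\Gamma^C$.
\end{proof}

\paragraph{Adding a node}
We recall some standard facts about the power kernel. Let $e_w=\delta_w-\sum_{z\in Y}\chi^Y_z(w)\delta_z$ and $G_Y(z,w)=\langle e_z,e_w\rangle$, with the inner product belonging to $\|\cdot\|$. If $\mu$ is a measure on $Y$ that annihilates $\Q$, then $\langle e_w,\mu\rangle=e_w(\phi*\mu)=0$. Therefore $e_w$ has the least norm among the measures that annihilate $\Q$ and differ from $\delta_w$ by a measure on $Y$. Also, $G_Y(\cdot,w)$ vanishes on $Y$ and differs from $\phi*e_w$ by an element of $\Q$. For $y\notin Y$ it follows that $\chi_y^{Y\cup\{y\}}=G_Y(\cdot,y)/G_Y(y,y)$.

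Fix data $f$ that vanish at all nodes to be added, and define
\begin{equation}\label{g12}
g_1=I_Yf,\qquad g_2(w)=L[G_Y(\cdot,w)](0).
\end{equation}
Adding $y$ to $Y$ projects each $e_w$ orthogonally to $e_y$. Both functions therefore change by the rule
\begin{equation}\label{update}
g\mapsto g-g(y)\,G_Y(\cdot,y)/G_Y(y,y).
\end{equation}
In particular, $Lg_1(0)$ decreases by the \emph{influence} of $y$,
\begin{equation}\label{influence}
J_Y(y):=\frac{g_1(y)g_2(y)}{G_Y(y,y)}=g_1(y)\,L\chi_y^{Y\cup\{y\}}(0).
\end{equation}

\section{Spectral stability for large stencils}\label{S:stable}
This section concerns the surface spline scheme. The node set is arbitrary, and so are the stencils.

For data $u$ with interpolation coefficients $a$, let $[u]^2=\sum_{j,l}a_ja_l\Phi(x_j,x_l)=a^Tu$. This is the native space seminorm of the interpolant, and it vanishes exactly on $\Pi_{m-1}|_X$. Since $c_\ell\sim\ell^{-2m}$, we have $|\sum_j a_j\psi(x_j)|\le C[u]\|\psi\|_{H^m(\Sph^2)}$. Bump functions, as in Lemma \ref{crude}, and the Sobolev embedding then give
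\begin{equation}\label{native}
[u]+\|a\|_1\le Cq^{-C}\|u\|_\infty,\qquad
\min_{P\in\Pi_{m-1}}\|u-P|_X\|_\infty\le C[u].
\end{equation}

\subsection{A perturbation estimate}
Fix $\eta\in[q,1]$ and work in the chart at $x_j$. Let $R\le1/\eta$ be such that all nodes in $B(0,R)$ belong to $\Upsilon_j$. Tile the plane by closed unit squares, called \emph{cells}, centered at the points of $\Z^2$. A cell is \emph{interior} if it lies in $B(0,R)$. It is \emph{filled} if it is interior and each of its $p^2$ congruent subsquares contains a node. We take $p=p(m)$ so large that, by Markov's inequality, the nodes of a filled cell form a norming set for $\Pol_{2m-2}$ on that cell, with constant $2$.

A \emph{path} is a sequence of cells in which consecutive cells touch. The \emph{depth} $D_j$ is the least number of filled cells on a path from the central cell to a cell that is not interior.

The next proof adapts the energy argument that Matveev \cite{Mat} and Hangelbroek, Narcowich and Ward \cite{HNW} used for the decay of Lagrange functions. We apply it to the difference of two interpolants, from the center of the stencil outward. No information about the interpolant near the edge of the stencil is then needed.

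\begin{proposition}\label{perturb}
If $D_j\ge2$, then $\sum_l|(\MFD_X-\MM_X)_{j,l}|\le Cq^{-C}e^{-cD_j}$.
\end{proposition}
\begin{proof}
Let $\|u\|_\infty\le1$ and $f=\tilde s_j-\tilde s$. We must estimate $\eta^{-k}L[\omega^{1-m}f](0)$. By \eqref{native}, the kernel parts of $s$ and $s_j$ are bounded by $Cq^{-C}$ in $C^3(\Sph^2)$ and in $H^m(\Sph^2)$. Their polynomial parts are then bounded by $Cq^{-C}$ at the nodes of a filled cell. Consequently
\begin{equation}\label{apriori}
\|f\|_{C^3(B(0,R))}+\|f\|_{H^m(B(0,R))}\le Cq^{-C}.
\end{equation}
By Lemma \ref{conformal}, $\Delta^mf$ is a measure on the nodes, and $f$ vanishes at the nodes in $B(0,R)$. Hence
\begin{equation}\label{cacc}
\int\nabla^mf\cdot\nabla^m(\psi f)=0\qquad\text{for all }\psi\in C_c^\infty(B(0,R)).
\end{equation}
On a filled cell $Q$, the Bramble-Hilbert lemma and the norming property give $\|f\|_{H^m(Q)}\le C\|\nabla^mf\|_{L_2(Q)}$.

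Let $U_i$ be the union of the cells that can be reached from the central cell by a path with at most $i$ filled cells, and let $E_i=\int_{U_i}|\nabla^mf|^2$. For $i<D_j$ all cells of $U_i$ are interior. A cell that touches $U_i$ without belonging to it is filled and belongs to $U_{i+1}$. For $i\le D_j-2$, use \eqref{cacc} with a cutoff $\psi$ that equals $1$ on $U_i$, is supported within distance $1/2$ of $U_i$, and has uniformly bounded derivatives. This gives $E_i\le C(E_{i+1}-E_i)$. By iteration and \eqref{apriori}, $E_1\le Cq^{-C}e^{-cD_j}$.

Let $S$ be the smallest square of cells centered at $0$ that contains a filled cell. Then $S\subset U_1$, and the side of $S$ is at most $2/q$. There is $P\in\Pol_{m-1}$ with $\|f-P\|_{L_\infty(S)}\le Cq^{-C}E_1^{1/2}$. A bound of the same form holds for $P$ on the filled cell, and thus on $S$. So $\|f\|_{L_\infty(S)}\le Cq^{-C}E_1^{1/2}$. The result follows from \eqref{apriori} and the inequality $\|f\|_{C^2}\le C\|f\|_{L_\infty}^{1/3}\|f\|_{C^3}^{2/3}$ on the central cell.
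\end{proof}

\subsection{The spectrum of the RBF-FD DM}
Let $\mathcal E=(-\infty,-m(m+1)]$ if $\opL=\Delta$, and $\mathcal E=\ii\R$ if $\opL=\partial_\varphi$. The use of the seminorm $[\,\cdot\,]$ below follows \cite{HRW}.

\begin{theorem}\label{stable}
Suppose $D=\min_jD_j\ge2$, and put $\epsilon=Cq^{-C}e^{-cD}$. The spectrum of $\MFD_X$ consists of the $m^2$ eigenvalues of $\opL$ on $\Pi_{m-1}$ and of $N-m^2$ further eigenvalues, each within $\epsilon$ of a point of $\sigma(\MM_X)\cap\mathcal E$. Every solution of $u'=\MFD_Xu$ satisfies
\[
[u(t)]\le e^{(\epsilon+\max\Re\mathcal E)t}\,[u(0)],\qquad t\ge0.
\]
\end{theorem}
\begin{proof}
Both DMs leave $\Pi_{m-1}|_X$ invariant and act on it as $\opL$ does. So they act on the quotient $\R^N/\Pi_{m-1}|_X$, where $[\,\cdot\,]$ is a Hilbert norm. Let $u,u'$ have coefficients $a,a'$, and let $\widehat a_\ell$ be the component of degree $\ell$ of $\sum_j a_j\delta_{x_j}$. Then
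\[
[u,u']=\sum_{\ell\ge m}c_\ell\langle\widehat a_\ell,\widehat a'_\ell\rangle_{L_2},\qquad
[\MM_Xu,u']=\sum_ja_j'\opL s(x_j)=\sum_{\ell\ge m}c_\ell\langle\opL\widehat a_\ell,\widehat a'_\ell\rangle_{L_2}.
\]
The series converge because $m\ge3$. Thus on the quotient $\MM_X$ is self-adjoint or skew-adjoint, with spectrum in $\mathcal E$. The matrix $\EE=\MFD_X-\MM_X$ annihilates $\Pi_{m-1}|_X$, so \eqref{native} and Proposition \ref{perturb} give $[\EE u]\le\epsilon[u]$. The Bauer-Fike theorem for a normal operator yields the first claim. Differentiating $[u(t)]^2$ yields the second.
\end{proof}

For $\opL=\Delta$ and $\epsilon\le1$, it follows that $0$ is a simple eigenvalue and that all others have real part at most $-2$. So the weak Hurwitz stability of $\MM_X$ is preserved exactly.

\begin{corollary}\label{upper}
Theorem \ref{stable} applies in the following cases.
\begin{enumerate}
\item[(a)] If each stencil contains all nodes within distance $r$ of its center, where $Ch\le r\le1$, then $\epsilon\le Cq^{-C}e^{-cr/h}$.
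\item[(b)] If $h/q\le\rho$ and $n\ge n_0$, then $\epsilon\le N^Ce^{-c\sqrt n}$, where $n_0,c,C$ also depend on $\rho$.
\item[(c)] If the nodes are random and $n\ge C(\log N)^2$, then $\epsilon\le1/N$ with probability $1-\mathcal O(1/N)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $\eta$ to be a large multiple of $h$ and $R=r/\eta$. All interior cells are filled, so $D\ge cr/h$. For (b), use (a) with $r=c\sqrt n\,q$ and $q\sim h\sim N^{-1/2}$.

For (c) we count paths, as in the Peierls argument. Take $\eta=AN^{-1/2}$ and $R=\sqrt n/A$ with $A$ a large constant, and condition on $x_j$. The expected number of other nodes in $B(0,R)$ is at most $n/4$. So all of them lie in $\Upsilon_j$, except with probability $e^{-cn}$. The probability that $i$ specified interior cells are all unfilled is at most $(p^2e^{-cA^2/p^2})^i$. After its loops are erased, a path from the central cell to a cell that is not interior begins with $l=\lfloor R/2\rfloor$ distinct interior cells. There are at most $8^l$ such beginnings. Hence
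\[
\Pr(D_j<l/2)\le8^l\,2^l\,(p^2e^{-cA^2/p^2})^{l/2}\le e^{-l}
\]
if $A$ is large. Sum over $j$, and note that $q\ge N^{-2}$ except with probability $\mathcal O(N^{-2})$. This gives $\epsilon\le N^Ce^{-c\sqrt n}$ with the stated probability.
\end{proof}

\begin{remark}
For quasi-uniform nodes and stencils of radius $Kh|\log h|$, Proposition \ref{perturb} gives $\|\MFD_X-\MM_X\|_2\le Ch^{cK-C}$. This is the estimate asked for in \cite[Section 6]{HRW}.
\end{remark}

\section{A lower bound for the influence of a distant node}\label{S:influence}
This section takes place in the plane and applies to both schemes. The influence $J_Y(y)$ can vanish for particular configurations, so a lower bound cannot hold for all $Y$. We join $0$ to $y$ by a chain of randomly placed nodes and show that each link of the chain costs only a constant factor.

\subsection{Chains of nodes}
Fix an integer $\ell_0\ge\beta+2$ with $\Q\subset\Pol_{\ell_0}$. Choose $p$ so large that a $p\times p$ block of $\Z^2$ is a norming set for $\Pol_{\ell_0}$, with a uniform constant, even after each point is moved by up to $1/8$. Put $R_0=2p+4$ and $\Sigma=\{|\Re z|<3R_0+\frac12\}$, and let $R$ be a sufficiently large integer. The \emph{sites} are the points $\zeta\in\Z^2\cap\Sigma$ with $\Re\zeta\ne0$ and $|\zeta|\le R-1$.

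A \emph{frame} is a finite set $Y_0\subset B(0,R)$ whose part in $\Sigma$ consists of the origin, one point within $1/8$ of each site, and possibly a point $x'$ described below. \emph{Nothing is assumed about the nodes outside $\Sigma$.} For $0\le j\le R$, let $Z_j$ be the set of nodes belonging to the sites $\{1,\dots,p\}\times\{j-p-1,\dots,j-2\}$. It is a norming set and lies in $B(j\ii,R_0)$.

Let $B_j=B(j\ii,1/8)$. Choose $z_1,\dots,z_{R-1}$ and $y=z_R$ independently, with $z_j$ uniformly distributed on $B_j$ for $j<R$. We need two versions of the construction.
\begin{description}
\item[Twin case.] The frame contains a point $x'$ with $|x'-d|\le d^2$, where $0<d\le1/10$. The data $f$ equal $d$ at $x'$ and $0$ elsewhere. We put $Y_j=Y_{j-1}\cup\{z_j\}$, and $y$ is uniform on $W=\{z\in B_R\mid R\le|z|\le R+d^2\}$.
\item[Mirror case.] Here $k=1$, there is no point $x'$, and the frame is invariant under complex conjugation. The data $f$ equal $1$ at $0$ and $0$ elsewhere. We put $Y_j=Y_{j-1}\cup\{z_j,\bar z_j\}$, and $y$ is uniform on the arc $\{z\in B_R\mid|z|=R\}$.
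\end{description}
The functions \eqref{g12} for the set $Y_j$ are written $g_1^{j}$ and $g_2^{j}$. In the mirror case, $g_1^j$ is even and $g_2^j$ is odd under conjugation.

For $w\in B_j$, the norming property of $Z_j$ gives a measure on $Z_j$ of bounded total variation that agrees with $\delta_w$ on $\Q$. The minimality of $e_w$ therefore implies, for every $Y\supset Y_0$,
\begin{equation}\label{Gbound}
G_Y(w,w)=\|e_w\|^2\le C,\qquad w\in B_1\cup\dots\cup B_R .
\end{equation}
All constants in this section are independent of $R$, $d$ and the frame.

\subsection{Small values of potentials}
\begin{lemma}\label{compact}
Fix $C_1,s>0$. Let $g=\phi*\mu+P$ with $P\in\Q$. Suppose that $|\mu(\psi)|\le C_1\|\psi\|_*$ for all $\psi$, that $|g|\le C_1$ on $Z_j$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $j=0$ and $\mu$ is a measure on $Y_0$;
\item[(ii)] $j=0$ and $\mu$ is the functional $\psi\mapsto L\psi(0)$ plus a measure on $Y_0$;
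\item[(iii)] $1\le j<R$ and $\mu$ is a measure on $Y_{j-1}\cup\{w,w',\bar w,\bar w'\}$, where $w,w'\in B_{j+1}$ and $|w-w'|\ge s$.
\end{enumerate}
Every sequence of such functions, with $R,d,j$ and the nodes allowed to vary, has a subsequence along which $g(j\ii+\cdot)$ converges uniformly on $B(0,R_0)$ to a function $\phi*\lambda+H$. Here $H$ is real analytic, and $\lambda$ is a finitely supported distribution that agrees on $B(0,2R_0)$ with the limit of the translates of $\mu$. In case (i), the functions are uniformly bounded in $C^{k,\gamma}(B(0,R_0))$.
\end{lemma}
\begin{proof}
Translate $j\ii$ to the origin. Take $\theta\in C_c^\infty(B(0,3R_0))$ with $\theta=1$ on $B(0,2R_0)$. Near the support of $\theta$ there are boundedly many nodes, and they are uniformly separated except for the pair formed by $x'$ and its neighbor. Test $\mu$ against affine multiples of bump functions. This shows that $\theta\mu$ is a combination, with bounded coefficients, of point masses, the difference quotient at that pair, and in case (ii) the functional $L\psi(0)$. So a subsequence of $\theta\mu$ tends to a finitely supported $\lambda$, and $\phi*(\theta\mu)\to\phi*\lambda$ locally uniformly. In case (i), $\phi*(\theta\mu)$ is locally bounded in $C^{k,\gamma}$.

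Let $H=g-\phi*(\theta\mu)$. For a multi-index $\nu$ with $|\nu|>\ell_0$, homogeneity and analyticity of the derivatives of $\phi$ give $|\partial^\nu\phi(w)|\le C^{|\nu|}|\nu|!\,|w|^{\beta-|\nu|}$. Hence, for $|z|\le R_0$,
\[
|\partial^\nu H(z)|=\bigl|\mu\bigl((1-\theta)(\partial^\nu\phi)(z-\cdot)\bigr)\bigr|
\le C_1\|(1-\theta)(\partial^\nu\phi)(z-\cdot)\|_*\le C^{|\nu|}|\nu|! .
\]
So $H$ is within a bounded distance of its Taylor polynomial of degree $\ell_0$. Since $H$ is bounded on the norming set, this polynomial is bounded too. Therefore $|\partial^\nu H|\le C^{|\nu|+1}|\nu|!$ on $B(0,R_0)$ for all $\nu$. A subsequence converges with all derivatives, and the limit is real analytic.
\end{proof}

Given $j$, let $K(z,w)=G_{Y_{j-1}}(z,w)$ in the twin case. In the mirror case, let $K$ be either of the kernels $G_{Y_{j-1}}(z,w)\pm G_{Y_{j-1}}(z,\bar w)$.

\begin{lemma}\label{small}
For all $\epsilon,s>0$ there is $\tau>0$ such that $|g|<\tau$ on at most the fraction $\epsilon$ of the area of $B_j$, in each of the following cases:
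\begin{enumerate}
\item[(a)] $j=1$, and $g=g_1^0$ or $g=g_2^0$;
\item[(b)] $1\le j<R$ and $g=bK(\cdot,w)+b'K(\cdot,w')$, where $b^2+b'^2=1$, $w,w'\in B_{j+1}$ and $|w-w'|\ge s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that Lemma \ref{compact} applies, with center $0$ in (a) and $j\ii$ in (b). Each $g$ vanishes on the relevant norming set. For (b), the bound on $\mu$ follows from \eqref{dual} and \eqref{Gbound}. For $g_1^0$ it follows from \eqref{dual} and \eqref{energy}, because $f$ is the restriction of an affine multiple of a bump function, with bounded coefficients. For $g_2^0$, apply $L$ in the variable $z$ to the relation $G_{Y_0}(\cdot,z)\in\phi*e_z+\Q$. This gives $g_2^0\in\phi*\mu+\Q$ with
\[
\mu(\psi)=L\psi(0)-L[I_{Y_0}\psi](0).
\]
Case (i) of Lemma \ref{compact}, applied to $I_{Y_0}\psi$, shows that $|\mu(\psi)|\le C\|\psi\|_*$.

Suppose that the lemma fails. Then a sequence of such functions has a uniform limit $\phi*\lambda+H$ that vanishes on a set of positive area. The limit is real analytic on the connected set $B(0,R_0)\setminus\operatorname{supp}\lambda$, so it vanishes on $B(0,R_0)$.

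For $g_1^0$ this is impossible, since the convergence is in $C^1$ and either $g_1^0(0)=1$ or $|\nabla g_1^0|\ge1/2$ somewhere on the segment $[0,x']$. In the other cases, $\lambda$ has a point of its support in $B(0,R_0)$. In (b), it has the masses $b$ and $b'$ at two distinct points. For $g_2^0$, its part at the origin is $L\psi(0)$ plus multiples of $\psi(0)$ and of $\partial\psi/\partial(\Re z)(0)$, and these cannot cancel. But $\phi*\lambda$ is not smooth at any point of $\operatorname{supp}\lambda$, because $\widehat\phi(\xi)=c|\xi|^{-\beta-2}$ for $\xi\neq0$ and so convolution with $\phi$ is elliptic. This is a contradiction.
\end{proof}

\subsection{Propagation along the chain}
\begin{proposition}\label{chain}
In both cases, and for every frame, the set $Y=Y_{R-1}$ satisfies $|J_Y(y)|\ge e^{-CR}$ with probability at least $2^{-R}$.
\end{proposition}
\begin{proof}
Let $1\le j<R$, condition on $z_1,\dots,z_{j-1}$, and let $g=g_i^{j-1}$ with $i\in\{1,2\}$. By \eqref{update},
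\[
g_i^{j}=g-g(z_j)\,K(\cdot,z_j)/K(z_j,z_j).
\]
In the mirror case this follows by applying \eqref{update} twice and using parity, and the sign in $K$ is the parity of $g$. There $K(z,z)=\frac12\|e_z\pm e_{\bar z}\|^2$. So in both cases $K$ is symmetric and $0<K(z,z)\le C$ on $B_j$, by \eqref{Gbound}.

Call a pair $(z,w)\in B_j\times B_{j+1}$ \emph{bad} if
\[
|g(w)-g(z)K(z,w)/K(z,z)|<\tau|g(z)| .
\]
We have no control of $g$ near $w$, but we can eliminate it by using two points $w,w'$. Choose a unit vector $(b,b')$, independent of $z$, with $bg(w)+b'g(w')=0$. If $(z,w)$ and $(z,w')$ are both bad, then $g(z)\neq0$ and
\[
|bK(z,w)+b'K(z,w')|\le\sqrt2\,\tau K(z,z)\le C\tau .
\]
Let $z$ be distributed as $z_j$, and let $w,w'$ be independent copies of $z_{j+1}$. Note that $\Pr(|w-w'|<s)\le Cs$, also when $j+1=R$. The Cauchy-Schwarz inequality and Lemma \ref{small}(b) give
\[
\Pr\bigl((z,w)\text{ is bad}\bigr)^2\le\Pr\bigl((z,w)\text{ and }(z,w')\text{ are bad}\bigr)\le Cs+\epsilon
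\]
once $\tau$ is small in terms of $s$ and $\epsilon$. We fix the constants so that $Cs+\epsilon\le1/64$.

Let $F_j$ be the event that $|g_i^j(z_{j+1})|<\tau|g_i^{j-1}(z_j)|$ for $i=1$ or $i=2$. We have shown that $\Pr(F_j\mid z_1,\dots,z_{j-1})\le1/4$. Let $F_0$ be the event that $|g_i^0(z_1)|<\tau$ for $i=1$ or $i=2$. After decreasing $\tau$, Lemma \ref{small}(a) gives $\Pr(F_0)\le1/4$.

We conclude by the induction familiar from the Lov\'asz local lemma. Let $p_j$ be the probability that none of $F_0,\dots,F_j$ occurs, with $p_{-1}=1$. The events $F_0,\dots,F_{j-2}$ are determined by $z_1,\dots,z_{j-1}$, so $p_j\ge p_{j-1}-\frac14p_{j-2}$. By induction $p_j\ge\frac12p_{j-1}$, and thus $p_{R-1}\ge2^{-R}$. If none of the events occurs, then $|g_i^{R-1}(y)|\ge\tau^R$ for both $i$. Now \eqref{influence} and \eqref{Gbound} give $|J_Y(y)|\ge c\tau^{2R}$.
\end{proof}

\section{Instability for transport on quasi-uniform nodes}\label{S:transport}
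For $\opL=\partial_\varphi$ the global DM has imaginary spectrum, and hence trace zero. We show that localization can produce a large positive trace.

\begin{theorem}\label{transport}
Let $\opL=\partial_\varphi$, and consider either scheme. There are constants $n_0,c,C$ and an absolute constant $\rho_0$ with the following property. For every $n\ge n_0$ and $0<\eta\le c/\sqrt n$, there is a node set with $h/q\le\rho_0$ and $h\sim N^{-1/2}\sim\eta$ for which
\[
\alpha(\MFD_X)\ge\frac1N\tr\MFD_X\ge N^{1/2}e^{-C\sqrt n}.
\]
\end{theorem}
\begin{proof}
We first construct one stencil. Let $R$ be the least integer for which the disc $|z|\le R-1$ contains at least $n-1$ points of $\Z^2$. Then $R\sim\sqrt n$, and the excess is $\mathcal O(R)$. Remove the excess by deleting points of $(2\Z)^2\setminus\Sigma$, in conjugate pairs and with at most one real point. This is possible when $n\ge n_0$. If we also delete the points $\pm j\ii$, $1\le j<R$, we obtain a frame for the mirror case.

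Proposition \ref{chain} now gives a symmetric set $Y\subset B(0,R-\frac12)$ of $n-1$ points, and a point $y$ with $|y|=R$ and $|J_Y(y)|\ge e^{-CR}$. Since $g_1$ is even and $g_2$ is odd, $J_Y(\bar y)=-J_Y(y)$. The weights of the origin in the stencils $Y\cup\{y\}$ and $Y\cup\{\bar y\}$ therefore differ by $2|J_Y(y)|$.

Next choose $N'\ge c(\eta R)^{-2}$ centers in the band $\{v\ge1/2\}$ so that the caps $\Psi(B(0,2R))$ about them are disjoint. In the chart at each center, place the nodes $Y\cup\{y,\bar y\}$. Complete the node set with a maximal $\eta$-separated subset of the complement of the caps $\Psi(B(0,R+1))$. Then $q\sim h\sim N^{-1/2}\sim\eta$, with absolute constants, and this persists under small perturbations. Every stencil lies within distance $C\eta\sqrt n$ of its center and contains all nodes within distance $c\eta\sqrt n$. So the DM is well defined for $n\ge n_0$.

At each of the $N'$ centers, $y$ and $\bar y$ tie for the last place in the stencil. The nearby configurations that retain these $N'$ ties form an analytic manifold. No other equation $\dist(x_i,x_j)=\dist(x_i,x_l)$ between three distinct nodes holds identically on it. Indeed, three nodes that do not form one of the triples $\{0,y,\bar y\}$ can be moved freely, and these triples are not equilateral. So an arbitrarily small perturbation removes all other ties.

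After that, a still smaller radial displacement of $y$ decides the tie at its center either way, and changes no other stencil. For fixed stencils, the entries of the DM depend continuously on the nodes. Let $X^+$ be obtained by deciding every tie in favor of the larger diagonal entry, and $X^-$ by the opposite decisions. By \eqref{row}, if both perturbations are small enough, then
\[
\tr\MFD_{X^+}-\tr\MFD_{X^-}\ge cN'\eta^{-1}e^{-CR}\ge2N^{3/2}e^{-C\sqrt n}.
\]
So one of the two traces has modulus at least $N^{3/2}e^{-C\sqrt n}$. Reflecting the nodes in a plane through the poles replaces the DM by its negative, so we may assume that this trace is positive. Finally, $N^{-1}\tr\MFD_X$ is the mean of the real parts of the eigenvalues.
\end{proof}

Together with Corollary \ref{upper}(b), this identifies the threshold for the surface spline scheme. If $n\ge C(\log N)^2$, then $\alpha(\MFD_X)\le1/N$ on all node sets with mesh ratio at most $\rho_0$. If $n_0\le n\le c(\log N)^2$, then $\alpha(\MFD_X)\ge N^{1/4}$ on the sets just constructed.

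\begin{remark}
The theorem also shows how much stabilization is needed. Fix $n\ge n_0$, and suppose that $\alpha(\MFD_X+\mathbf H)$ is bounded above, uniformly in $h$, on these node sets. Taking traces gives $\|\mathbf H\|_2\ge c(n)/h$ for small $h$. In particular, a hyperviscosity term that discretizes $\Delta^j$ by a matrix of norm $\mathcal O(h^{-2j})$ needs a coefficient of order at least $h^{2j-1}$.
\end{remark}

\section{Instability on random nodes}\label{S:random}
\begin{theorem}\label{random}
Consider either scheme and either operator. There are $n_0,c>0$ such that, for random nodes and $n_0\le n\le c(\log N)^2$,
\[
\alpha(\MFD_X)\ge N^{k/2+c}\qquad\text{with probability }1-\mathcal O(1/N).
\]
\end{theorem}

With Corollary \ref{upper}(c), this establishes the threshold on random nodes. The idea of the proof is that two nodes at a small distance $d$ can have different stencils. The resulting discrepancy in the weights is then amplified by the factor $1/d$. We show that such a pair occurs with the destabilizing sign, and that the rest of the matrix cannot remove the eigenvalue it creates.

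We may assume that $N$ is large. For a large constant $A$, put
\[
\eta=\sqrt{4\pi/N},\qquad \Gamma=N^{1/A^4},\qquad t=\Gamma^{-A},\qquad d=\Gamma^{-A^2},
\]
\[
r_0=\log N,\qquad r_1=r_0^6,\qquad R=\lceil\sqrt{n/\pi}\,\rceil .
\]
Exponents denoted by $C$ do not depend on $A$. We choose $A$ first, and then the constant $c$ of the theorem.

Until the last step, the nodes form a Poisson process with expected total $N$. Its intensity in a chart of scale $\eta$ is $1+\mathcal O(\eta^2|z|^2)$. We use the Mecke formula \cite[Theorem 4.4]{LP}: the expected sum of a function over tuples of distinct nodes is the integral, over all tuples, of its expectation with that tuple added to the process.

Call a planar set \emph{generic} if its points are at least $2/\Gamma$ apart and any $\dim\Q$ of them have Vandermonde determinant of modulus at least $2/\Gamma$. For a fixed nonzero polynomial, the part of a ball of radius $r\ge1$ where its modulus is below $\epsilon$ has measure at most $Cr^C\epsilon^{c}$; see \cite{CW}. By the Mecke formula, there is therefore $c_0>0$, independent of $A$, such that
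\begin{equation}\label{generic}
\Pr\bigl(\text{the origin and the nodes in }B(0,3r_1)\text{ are not generic}\bigr)\le\Gamma^{-c_0}.
\end{equation}
The same bound holds when $\Gamma$ is replaced by a larger number.

\subsection{Close pairs with different stencils}
A node $x$ is a \emph{trap} if $v(x)\ge1/2$ and, in the chart at $x$, the nodes in $B(0,3r_1)$ consist of six special nodes $0,x',z_+,z_-,y,y'$ and a generic set $Z$, with the following properties.
\begin{enumerate}
\item[(T1)] $|x'-d|\le d^2$ and $|z_\pm\mp(R-t)|\le d^2$.
\item[(T2)] $Z$ does not meet the annulus $R-\frac12\le|z|\le R+\frac12$. The set
\[
Y=(Z\cap B(0,R))\cup\{0,x',z_+,z_-\}
\]
has $n-1$ points and is of the form $Y_{R-1}$ in the twin case of section \ref{S:influence}. Moreover, $y\in W$ and $|J_Y(y)|\ge1/\Gamma$.
\item[(T3)] Let $\varsigma\in\{+,-\}$ be the sign of $J_Y(y)$. Then $|y'-z_\varsigma|\le3\sqrt t$, the modulus $|y'|$ is within $d^2$ of $R+\varsigma d/2$, and $|J_Y(y')|\le1/(4\Gamma)$.
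\end{enumerate}

\begin{lemma}\label{exists}
There is a trap with probability at least $1-\exp(-N^{1/2})$.
\end{lemma}
\begin{proof}
Fix $x$, and fix $x'$ and $z_\pm$ as in (T1). Let $Z$ be the Poisson process, and let $y$ be uniform on $W$. Consider the event that $Z$ has exactly one point within $1/8$ of each site, exactly one in each of $B_1,\dots,B_{R-1}$, no other point in $\Sigma\cap B(0,R)$ or in the annulus, and the number of points in the rest of $B(0,R)$ that makes $\#Y=n-1$. The first conditions prescribe $\mathcal O(R)$ points in a region of area $\mathcal O(R)$. The last asks a Poisson variable of mean $n+\mathcal O(\sqrt n)$ to take a given value $n+\mathcal O(\sqrt n)$. So the event has probability at least $e^{-CR}$.

Given this event and the frame, the points in the $B_j$ are independent, with densities at least half the uniform one. By Proposition \ref{chain} and \eqref{generic}, the probability that $Z$ is generic, that the conditions on the shape of $Y$ hold, and that $|J_Y(y)|\ge e^{-CR}$ is at least $e^{-CR}-\Gamma^{-c_0}$. Since $R\le\sqrt c\log N$, we can choose $c$ so small that (T2) holds, with $Z$ generic, with probability at least $1/\Gamma$.

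We now find $y'$. The set $Y$ is $\Gamma$-regular apart from the twin $x'$. So $\|g_1\|_{C^{1,\gamma}}\le\Gamma^C$ by Lemma \ref{crude}, and $g_1(z_\varsigma)=0$. Let $w$ run over the arc of the circle $|w|=R$ within distance $2\sqrt t$ of $z_\varsigma$. The line through $z_\varsigma$ and $w$ then comes within an angle $C\sqrt t$ of every direction. Choose $w$ so that this line is orthogonal to $\nabla g_1(z_\varsigma)$ up to such an angle. For $|y'-w|\le d$, Taylor's formula and Lemma \ref{crude} give
\[
|g_1(y')|\le\Gamma^Ct^{\gamma/2}|y'-z_\varsigma|,\qquad
|L\chi_{y'}^{Y\cup\{y'\}}(0)|\le\Gamma^C/|y'-z_\varsigma| .
\]
In the second inequality, $y'$ is treated as a twin of $z_\varsigma$. By \eqref{influence}, $|J_Y(y')|\le\Gamma^Ct^{\gamma/2}\le1/(4\Gamma)$ for large $A$. Hence (T3) holds for a set of $y'$ of area at least $cd^3$.

A trap determines its special nodes. The ranges of $x'$, $z_+$, $z_-$, $y$ and $y'$ have areas at least of order $d^4,d^4,d^4,d^2$ and $d^3$. By the Mecke formula, the expected number of traps in a cap of radius $\eta/10$ inside $\{v\ge1/2\}$ is at least $cd^{17}/\Gamma\ge d^{18}$. Such a cap contains at most two traps, so it contains one with probability at least $d^{18}/2\ge N^{-1/4}$. This event depends only on the nodes within $4\eta r_1$ of the cap. There are at least $cN/r_1^2$ caps for which these neighborhoods are disjoint, and the lemma follows by independence.
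\end{proof}

Given a trap $x$, we also write $x'$ for the corresponding node of the sphere. Let $\BB$ be the matrix of $\eta^k\MFD_X$ in the coordinates in which $u(x')$ is replaced by $(u(x')-u(x))/\sqrt d$. Put $T_0=t^{-2}d^{-1/2}$.

\begin{lemma}\label{trap}
Suppose that every stencil lies within distance $\eta r_0$ of its center. Then $\BB_{x',x'}\ge1/(4\Gamma d)$. If this entry is omitted, the row of $\BB$ belonging to any node in $B(0,2r_1)$ has $\ell_1$ norm at most $T_0$.
\end{lemma}
\begin{proof}
The stencil of such a node lies in $B(0,3r_1)$. In its own chart it is a $\Gamma$-regular set with at most two twins, namely $x'$ and $y'$. Suppose that $u$ has maximum norm $1$ in the new coordinates. Its difference quotients at the two pairs are $\mathcal O(d^{-1/2})$ and $\mathcal O(1/t)$. So \eqref{row} and Lemma \ref{crude} bound all rows other than that of $x'$ by $\Gamma^Cd^{-1/2}$. If in addition $u(x')=u(x)$, then $\eta^k\MFD_Xu$ is bounded by $\Gamma^C/t$ at $x$ and $x'$. So the off-diagonal part of the row of $x'$ is bounded by $\Gamma^Ct^{-1}d^{-1/2}$. Both bounds are at most $T_0$ for large $A$.

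For the diagonal entry we identify the stencils of $x$ and $x'$. Both contain $Y$ and one of $y,y'$. The distances of $y$ and $y'$ from $0$ are $R+o(d)$ and $R+\varsigma d/2+o(d)$. The distance of $y$ from $x'$ is within $d/4$ of $R$, while that of $y'$ is $R-\varsigma d/2+o(d)$. The distortion of the chart is $o(d)$. So if $\varsigma=+$, the stencils of $x$ and $x'$ are $\Upsilon=Y\cup\{y\}$ and $\Upsilon'=Y\cup\{y'\}$. If $\varsigma=-$, they are interchanged.

By definition, $\BB_{x',x'}=\eta^k\bigl((\MFD_X)_{x',x'}-(\MFD_X)_{x,x'}\bigr)$. On the stencil, the chart at $x'$ differs from a translate of the chart at $x$ by $\mathcal O(\eta)$, and $v(x')=v(x)+\mathcal O(\eta)$. The stencil is $(2/d)$-regular. So \eqref{row} and the second part of Lemma \ref{crude} give
\[
d\,\BB_{x',x'}=v(x)\bigl(L[I_{\Upsilon'}f](x')-L[I_\Upsilon f](0)\bigr)+\mathcal O(d^{-C}\eta).
\]
By the first part of that lemma, replacing the evaluation point $x'$ by $0$ costs $\mathcal O(\Gamma^Cd^\gamma)$. Hence, by \eqref{influence},
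\[
d\,\BB_{x',x'}=v(x)\,\varsigma\,\bigl(J_Y(y)-J_Y(y')\bigr)+\mathcal O(\Gamma^Cd^\gamma+d^{-C}\eta).
\]
The main term is at least $3/(8\Gamma)$, and the error is $o(1/\Gamma)$ for large $A$.
\end{proof}

\subsection{From a large diagonal entry to an eigenvalue}
Gershgorin's theorem does not apply to $\BB$, because other parts of the node set produce rows that may be much larger than the row of $x'$. These rows are rare, however. The next lemma exploits this, in the spirit of the treatment of sparse resonances by Fr\"ohlich and Spencer \cite{FS}.

We use Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{Levin}. Let $F$ be holomorphic on $|\zeta|\le2er$ with $F(0)=1$ and $|F|\le M$, and let $0<\epsilon<1$. Then
\[
\log|F(\zeta)|\ge-\bigl(2+\log(3e/2\epsilon)\bigr)\log M
\]
for all $|\zeta|\le r$ outside a union of discs whose radii sum to at most $4\epsilon r$.

\begin{lemma}\label{localize}
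Let $\BB$ be an $N\times N$ matrix with $\|\BB\|_\infty\le T$, where $T\ge N\ge2$. Suppose that its index set carries a metric in which $\BB_{j,l}=0$ whenever $j$ and $l$ are more than $1$ apart. Let $\mathcal C_0=\{j_0\},\mathcal C_1,\mathcal C_2,\dots$ be sets of at most $b$ indices each, with mutual distances at least $D\ge C_2b(\log T)^2$, where $C_2$ is a large absolute constant. Suppose that all rows outside these sets have $\ell_1$ norm at most $1$, that $\BB_{j_0,j_0}=\Lambda\ge100$, and that the rest of row $j_0$ has $\ell_1$ norm at most $1$. Then $\BB$ has an eigenvalue within $\Lambda/2$ of $\Lambda$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the union of the $\mathcal C_i$ and $\mathcal G$ its complement. The eigenvalues of $\BB$ in $|z|\ge2$ are the zeros of the determinant of the Schur complement
\[
\Sm(z)=z-\BB_{\mathcal{CC}}-\sum_{l\ge0}z^{-l-1}\BB_{\mathcal{CG}}\BB_{\mathcal{GG}}^{\,l}\BB_{\mathcal{GC}} .
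\]
Let $\Sm_i$ be the diagonal block of $\Sm$ belonging to $\mathcal C_i$, and let $\Sm_*$ be the direct sum of these blocks. Only terms with $l\ge D-2$ connect different blocks, so $\|\Sm-\Sm_*\|_\infty\le4T\,2^{-D}$.

With $\zeta=2/z$, the function $F_i(\zeta)=\det(\Sm_i(z)/z)$ is holomorphic on $|\zeta|\le1$. It satisfies $F_i(0)=1$ and $|F_i|\le(2T)^b$, since $\|\Sm_i(z)/z\|_\infty\le2T$. Apply Cartan's theorem to each $F_i$, with $r=4/\Lambda$ and $\epsilon=10^{-3}/N$. The radii of all exceptional discs sum to at most $0.004\,r$. On $|z-\Lambda|\le\Lambda/2$ we have $r/3\le|\zeta|\le r$. So the exceptional discs that meet this region have images in the $z$-plane of total diameter less than $\Lambda/4$.

Hence there is a circle $|z-\Lambda|=\varrho$, with $\Lambda/4\le\varrho\le\Lambda/2$, on which $\log|F_i|\ge-Cb(\log T)^2$ for every $i$. By Cramer's rule, $\|\Sm_*^{-1}\|_\infty\le\exp(Cb(\log T)^2)$ there. If $C_2$ is large, then $\Sm_*+s(\Sm-\Sm_*)$ is invertible on the circle for all $0\le s\le1$. By the argument principle, $\det\Sm$ and $\det\Sm_*$ have equally many zeros inside it. The scalar block $\Sm_0(z)$ differs from $z-\Lambda$ by at most $1$, so it has such a zero by Rouch\'e's theorem.
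\end{proof}

\subsection{Proof of Theorem \ref{random}}
Call a node \emph{singular} if, in its own chart, the nodes in $B(0,2r_0)$ are not generic. For a sufficiently large constant $p_0$, which may depend on $A$, the following hold with probability $1-\mathcal O(N^{-2})$.
\begin{enumerate}
\item[(a)] Every cap of radius $\eta r_0$ contains between $r_0^2$ and $10r_0^2$ nodes. In particular, every stencil lies within $\eta r_0$ of its center.
\item[(b)] Every stencil is $N^C$-regular in its own chart.
\item[(c)] No cap of radius $\eta\Gamma^{c_0/4}$ contains $p_0$ singular nodes at mutual distances of at least $5\eta r_0$.
\item[(d)] There is a trap.
\end{enumerate}
Property (a) follows from Poisson tail bounds and a net of caps. Property (b) follows from (a), the Mecke formula, and \eqref{generic} with $N^C$ in place of $\Gamma$. For (c), the neighborhoods that decide whether the $p_0$ nodes are singular are disjoint. So the expected number of such tuples is at most $N(C\Gamma^{c_0/2})^{p_0-1}\Gamma^{-c_0p_0}$, which is below $N^{-2}$ for large $p_0$. Property (d) is Lemma \ref{exists}.

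The process has exactly $N$ points with probability at least $cN^{-1/2}$, and conditioning on this event gives random nodes. So (a)--(d) hold for random nodes with probability $1-\mathcal O(N^{-3/2})$. We assume them from now on.

Fix a trap and form $\BB$. By (b) and Lemma \ref{crude}, $\|\BB\|_\infty\le N^C$. Consider the singular nodes outside the disc $B(0,2r_1)$ of the trap. Join two of them if they are within $\eta r_1$ of each other, and let $\mathcal C_1,\mathcal C_2,\dots$ be the connected components.

Each component lies within $2p_0\eta r_1$ of any one of its nodes. Otherwise it would contain nodes whose distances from that node lie in the intervals $[2i\eta r_1,(2i+1)\eta r_1]$, $0\le i<p_0$, contrary to (c). By (c) again, the component is covered by $p_0$ caps of radius $5\eta r_0$. So by (a) it has at most $b=Cp_0r_0^2$ nodes.

Apply Lemma \ref{localize} to $\BB/T_0$, with $\mathcal C_0=\{x'\}$, $T=N^C$, and the metric $\dist/(2\eta r_0)$. The sets $\mathcal C_i$ are at mutual distances of order at least $r_0^5$, whereas $b(\log T)^2=\mathcal O(r_0^4)$. Rows near the trap are controlled by Lemma \ref{trap}. Every other row outside the $\mathcal C_i$ has a $\Gamma$-regular stencil, and so has norm at most $\Gamma^C\le T_0$ in $\BB$. Finally,
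\[
\Lambda=\BB_{x',x'}/T_0\ge\tfrac14\Gamma^{A^2/2-2A-1}\ge100 .
\]
Thus $\BB$ has an eigenvalue with real part at least $\frac12\BB_{x',x'}$. Since $\BB$ is similar to $\eta^k\MFD_X$,
\[
\alpha(\MFD_X)\ge\frac{\eta^{-k}}{8\Gamma d}\ge N^{k/2+c}
\]
for small enough $c$. \qed

\section{Concluding remarks}
For the surface spline scheme, the order $(\log N)^2$ is both sufficient and necessary in the two settings considered here. The instabilities below this order are present in exact arithmetic, and the tangent plane scheme has them for every fixed polynomial degree. Several questions remain.
\begin{itemize}
\item The constants in section \ref{S:influence} come from compactness, and the results require $n\ge n_0$. They do not predict the value of $N$ at which a given small stencil fails. Explicit constants would be of practical use.
\item Theorem \ref{transport} concerns the worst case among quasi-uniform node sets. We have not proved that a typical quasi-uniform set, or a particular family such as the Fibonacci points, is unstable.
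\item For the tangent plane scheme we have only the lower bounds. The proof of Proposition \ref{perturb} uses that the kernel inverts a differential operator which annihilates the polynomial space. For odd powers of $|z|$, or for high polynomial degrees, the threshold could be larger than $(\log N)^2$.
\item The condition $\beta>k+1$ admits $|z|^3$ for transport but not for the Laplacian. In that case the Laplacian of an interpolant is no longer uniformly H\"older continuous across a close pair, and the proof of Lemma \ref{trap} breaks down. It would be interesting to know whether the cubic kernel really behaves better on random nodes.
\end{itemize}

\end{document}
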